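\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\def\FF{\mathbb F}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bt{\mathbf t}
\def\bx{\mathbf x}\def\bw{\mathbf w}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cL{\mathcal L}\def\cV{\mathcal V}
\def\leq{\leqslant}\def\geq{\geqslant}
\newcommand{\head}[1]{\bigskip\stepcounter{section}\centerline{\thesection.\ #1}\medskip}
\begin{document}

\centerline{RANDOM SUBGROUPS OF PRO-$p$ GROUPS:}
\centerline{RANK AND EXPONENT}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent ABSTRACT.\ It is shown that in any pro-$p$ group either the $d$-generator subgroups have bounded rank for each $d$, or the probability that $m$ random elements generate a $p$-adic analytic subgroup tends to $0$ faster than every exponential function of $m$. Similarly, a pro-$p$ group whose random subgroups are almost surely periodic has finite exponent.}

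\head{INTRODUCTION}

Zelmanov \cite{Z92} showed that profinite torsion groups are locally finite, and Peng and Yang \cite{PY} have recently settled an old problem by showing that they have finite exponent. In his work on groups with few conjugacy classes of elements of infinite order, Wilson \cite{W22} met groups known only to have a dense set of torsion elements. He pointed out that this property is not inherited by finitely generated subgroups, to which Lie methods could be applied. Conditions holding almost everywhere have the same defect, because subgroups of infinite index are null sets. We show that the difficulty disappears when the conditions concern tuples of elements, and that this is so for rank as well as for order.

The {\em rank} of a pro-$p$ group is the supremum of the numbers of generators needed by its closed subgroups; it is finite precisely when the group is $p$-adic analytic. Random elements are chosen independently with respect to the Haar measure $\mu$.

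\begin{thmA}
Let $G$ be a pro-$p$ group, and let $\rho_m$ be the probability that $m$ random elements generate topologically a subgroup of finite rank. Then one of the following holds:

{\rm(i)} there is a function $f$ such that every $d$-generator subgroup of $G$ has rank at most $f(d)$, so that $\rho_m=1$ for all $m$;

{\rm(ii)} $\rho_m^{1/m}\to0$ as $m\to\infty$.
\end{thmA}

By a theorem of Shalev \cite{S}, a finitely generated pro-$p$ group has finite rank if and only if one of the wreath products $C_p\wr C_{p^n}$ does not occur among its sections. Theorem A gives a counterpart for arbitrary pro-$p$ groups: {\em some $C_p\wr C_{p^n}$ fails to be a section of $G$ if and only if almost all finite tuples generate analytic subgroups.} In particular, if all finitely generated subgroups of $G$ are analytic, then their ranks are bounded in terms of their numbers of generators. We have not found even this last assertion in the literature.

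\begin{thmB}
Let $G$ be a pro-$p$ group, and let $\tau_m$ be the probability that $m$ random elements generate a periodic abstract subgroup. Then either $G$ has finite exponent or $\tau_m^{1/m}\to0$ as $m\to\infty$.
\end{thmB}

Thus in every pro-$p$ group of infinite exponent, some word takes values of infinite order with positive probability. The case of Theorem B in which $G$ is a torsion group is, in view of Wilson's reduction \cite{W83}, equivalent to the theorem of Peng and Yang. We do not use their theorem, and so we obtain a much shorter proof of it.

Both results come from Theorem C below, which shows that a finitely generated pro-$p$ group is finite if all sufficiently long tuples in a suitable coset generate finite subgroups. Its proof adapts an argument of Ren and Yue \cite{RY} concerning locally finite groups of finite exponent. A lemma on Iwasawa modules extends Theorem C from order to rank. Compactness then reduces its hypothesis to finitely many substitutions, and these preserve Haar measure. The method needs long tuples: it does not show whether two random elements would suffice, nor does it settle the conjecture on conjugacy classes made in \cite{W22}.

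\head{PRELIMINARIES; LIMITS AND MODULES}

Subgroups are closed and generation is topological unless we say otherwise. We write $G^m$ for a Cartesian power and $\Phi(G)$ for the Frattini subgroup. For $\ba=(a_1,\dots,a_m)$ and $W\triangleleft G$ we write $\ba W=a_1W\times\dots\times a_mW$. The set of finite elementary abelian sections $N/N_1$ of $W$ with $N,N_1\triangleleft G$ is denoted by $\cV(G,W)$. These sections are right $G$-modules, and if $v\in N$ then $[v,g]$ represents $v(g-1)$.

We use the following facts from \cite[Chapters 3, 4, 7, 11]{DDMS}. A $d$-generator powerful pro-$p$ group has rank at most $d$. A pro-$p$ group $H$ of finite rank has a powerful open normal subgroup, is finitely presented, and has left and right Noetherian completed group algebra $\FF_p[[H]]$. The Zassenhaus series of a finitely generated pro-$p$ group $H$ is given by $D_n(H)=\prod_{ip^j\geq n}\gamma_i(H)^{p^j}$, and $H$ has finite rank if $D_n(H)=D_{n+1}(H)$ for some $n$.

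Let $F$ be a free pro-$p$ group of finite rank. We say that normal subgroups $R_t$ of $F$ {\em converge} to a normal subgroup $R$ if, for each open normal subgroup $N$, we have $R_tN=RN$ for all large $t$. By a diagonal argument, every sequence has a convergent subsequence.

\begin{lem}\label{limit}
Suppose that $R_t$ converges to $R$.

{\rm(a)} If the image of a subgroup of $F$ in $F/R_t$ has rank (respectively order) at most $r$ for all large $t$, then so does its image in $F/R$.

{\rm(b)} If $F/R$ has finite rank (respectively order), then the groups $F/R_t$ have bounded rank (respectively order) for large $t$.
\end{lem}

\begin{proof}
Each finite continuous quotient of $F/R$ is a quotient of $F/R_t$ for large $t$, and this gives (a). If $R$ is open, then $R_t\Phi(R)=R$ and so $R_t=R$ for large $t$. Suppose that $F/R$ has finite rank, and let $P/R$ be a powerful open normal subgroup. Let $P^*$ be generated by the $p$th powers in $P$, or the fourth powers if $p=2$. Since $N=P^*\gamma_3(P)$ is open, for large $t$ we have $P'\leq RN=R_tN\leq P$. Hence $R_t\leq P$ and $P'\leq P^*R_t$. So $P/R_t$ is powerful, and $F/R_t$ has bounded rank.
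\end{proof}

\begin{lem}\label{loewy}
For all $m\geq2$ and $r$ there is an integer $n(m,r)$ with the following property. Let $V$ be an elementary abelian normal subgroup of a pro-$p$ group $G$, and let $\bb\in G^m$. If all tuples in $\bb V$ generate subgroups of rank at most $r$, then every product of $n(m,r)$ of the elements $b_j-1$ annihilates $V$.
\end{lem}

\begin{proof}
We may assume that $G=\langle\bb,v\rangle$ and that $V$ is the normal closure of $v$. It is enough to bound the rank of $G$, since this bounds $\dim V$. The hypotheses pass to limits by Lemma \ref{limit}(a), and so by Lemma \ref{limit}(b) we need only prove that each such group $G$ has finite rank.

The group $H=G/V$ has finite rank, and $V$ is a cyclic module for the Noetherian ring $\Lambda=\FF_p[[H]]$. After factoring out the largest finite submodule, we may suppose that $V$ has no non-zero finite submodules, and we must show that $V=0$. For $\bb'\in\bb V$ the subgroup $\langle\bb'\rangle\cap V$ is a finite submodule, and so $\langle\bb'\rangle$ is a complement to $V$. Therefore every assignment $b_j\mapsto v_j\in V$ extends to a derivation $H\to V$. Equivalently, there is a homomorphism to $V$ from the augmentation ideal $\Delta=\sum(b_j-1)\Lambda$ that maps each $b_j-1$ to $v_j$. Writing $I$ for the annihilator of $V$, we conclude that
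\[
\textstyle\sum_j(b_j-1)f_j=0\quad\hbox{implies}\quad f_1,\dots,f_m\in I. \eqno(1)
\]
Let $E=\Lambda/I$, and consider the homomorphism of right modules $E^m\to E$ given by $(f_j)\mapsto\sum(b_j-1)f_j$. By (1), its kernel embeds in $I/\Delta I$, which is finite because $I$ is a finitely generated left ideal. But $E$ embeds in a Cartesian power of $V$, and so has no non-zero finite submodules. Thus $E^m$ embeds in $E$. Since $m\geq2$ and $E$ is Noetherian, we have $E=0$ and $V=0$.
\end{proof}

\head{COSETS OF TUPLES: THE METHOD OF REN AND YUE}

\begin{thmC}
Let $q>1$ be a power of $p$ and let $m\geq200\log_2q$. Let $G$ be a finitely generated pro-$p$ group with $G=W\langle\ba\rangle$, where $W\triangleleft G$ and $\ba\in G^m$. Suppose that

{\rm(i)} all elements of the cosets $a_jW$ have order dividing $q$, and

{\rm(ii)} the subgroups $\langle\bb\rangle$ with $\bb\in\ba W$ have bounded finite order.

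\noindent Then $G$ is finite.
\end{thmC}

The arrays, the descent and the calculations below are due to Ren and Yue \cite[Sections 3--6]{RY}. Their groups are locally finite of finite exponent, and they work with abelian subgroups normalized by finite subgroups. We have only one coset of tuples at our disposal and must use sections instead, so we give all details. Lemma \ref{faithful} follows \cite[Lemma 2.3]{PY}.

Suppose that Theorem C is false. Passing to a quotient, we may assume throughout this section that $G$ is just infinite. The subgroup $W$ is open. Write $\cV=\cV(G,W)$, and let $\mathcal R$ be the image of the abstract group algebra $\FF_pG$ in $\prod_{V\in\cV}\operatorname{End}V$.

\begin{lem}\label{faithful}
$G$ has no non-trivial soluble normal subgroup, and $G$ embeds in the group of units of $\mathcal R$.
\end{lem}

\begin{proof}
By (ii) there is a finite $p$-group $A=\langle\alpha_1,\dots,\alpha_m\rangle$ such that $\alpha_j\mapsto b_j$ extends to a homomorphism for every $\bb\in\ba W$. Let $B$ be an abelian $G$-invariant section of $W$, made into an $A$-module by means of $\ba$. Then every assignment $\alpha_j\mapsto v_j\in B$ extends to a derivation. Given $v\in B$, choose a derivation $\delta$ with $\delta(\alpha_1)=v$ and $\delta(\alpha_2)=0$. As $|A|\delta$ is inner, there is an element $c$ fixed by $\alpha_2$ with $|A|v=c(\alpha_1-1)$. A derivation with value $c$ at $\alpha_2$ has value $|A|c$ at $\alpha_2^{|A|}=1$. Hence $|A|c=0$, and $|A|^2B=0$.

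A non-trivial abelian normal subgroup of $G$ would be open, and would meet $W$ in a finitely generated abelian group of finite exponent. This is impossible, and the first assertion follows.

Suppose that the kernel of the action on the members of $\cV$ is non-trivial. Its intersection $D$ with $W$ is then open. In a finite quotient $\bar G$, let $B$ be maximal among the abelian normal subgroups of $\bar G$ contained in $\bar D$; thus $C_{\bar D}(B)=B$. The group $\bar D$ centralizes the factors $p^iB/p^{i+1}B$, of which at most $\log_p|A|^2$ are non-zero. So $\bar D/B$ is nilpotent of bounded class. Hence $D$ is soluble, a contradiction.
\end{proof}

We identify $G$ with its image in $\mathcal R$ and write $\hat g=g-1$. We need the theorem of Kostrikin and Zelmanov \cite{KZ} that a Lie algebra is nilpotent if it is generated by finitely many elements $X$ each satisfying $[Y,X,X]=[Y,X,Y',X]=0$ for all $Y,Y'$.

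\begin{lem}\label{sandwich}
If $u\in G$ satisfies $\hat u^2=0$ and $\hat u\,\hat u^g\,\hat u=0$ for all $g\in G$, then $u=1$.
\end{lem}

\begin{proof}
Let $L$ be the span of the conjugates of $\hat u$. For two such conjugates we have $(1-Y)X(1+Y)=X+XY-YX$, and so $L$ is a Lie subalgebra of $\mathcal R$. Call $X\in L$ a sandwich if $X^2=0$ and $XLX=0$. Then $[Y,X,X]=0$ and $[Y,X,Y',X]=-X[Y,Y']X=0$ for $Y,Y'\in L$. If $X,X'$ are sandwiches and $Y\in L$, then
\[XX'YXX'=X[X',Y]XX'+XYX'XX'=0,\]
and it follows on expansion that $[X,X']$ is a sandwich.

By \cite{KZ}, finitely many conjugates of $\hat u$ therefore generate a Lie algebra spanned by finitely many elements of square zero. By the Poincar\'e--Birkhoff--Witt argument they generate a finite associative algebra. So any finite set of conjugates of $u$ generates a finite group. If $u\ne1$, then its normal closure is open and is generated by finitely many conjugates of $u$, a contradiction.
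\end{proof}

Let $c$ be the largest class of a subgroup $\langle\bb\rangle$ with $\bb\in\ba W$. If $c\leq1$, then $a_1W$ commutes elementwise with $a_2W$ and $W$ is abelian; so $c\geq2$. Choose a commutator $w$ of weight $c$ in $m$ variables that is not identically $1$ on $\ba W$. Then
\[w(\bb)\hbox{ commutes with }b_1,\dots,b_m\hbox{ for every }\bb\in\ba W. \eqno(2)\]
If $w$ were constant on $\ba W$, then its value would centralize $W$, and $C_G(W)\cap W$ would be an open abelian normal subgroup. Thus there are two tuples in $\ba W$, differing in just one entry, at which $w$ takes different values.

An {\em array of level $i$} is a matrix with $2^{i+1}$ rows, all from $\ba W$. For arrays of level $0$ put $\Psi(\bb,\bb')=w(\bb)^{-1}w(\bb')$. If an array is formed by stacking arrays $\cA,\cB$ of the preceding level, define its value to be $[\Psi(\cA),\Psi(\cB)]$. All values of $\Psi$ lie in $W$. Put $k=\lceil\log_2q\rceil$, so that $m\geq34k+97$.

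\begin{lem}\label{column}
Suppose that all entries in some column of an array $\cA$ are equal to $x$. Then $\Psi(\cA)$ commutes with $x$, and $\Psi(\cA)=1$ if $\cA$ has level $k$.
\end{lem}

\begin{proof}
The first assertion follows from (2). Let $t=w(\bb)$ for a row $\bb$ of $\cA$, and let $V=N/N_1\in\cV$ and $v\in N$. Replacing the entry $x$ by $xv$ changes $t$ to $tu$ with $u\in N$. Since $t$ commutes with $x$ and $tu$ commutes with $xv$, we have $v(t-1)=u(x-1)$ in $V$. Hence $t-1$ maps each $V_s=V(x-1)^s$ into $V_{s+1}$. If $g$ is in the $i$th derived subgroup of the group generated by these elements $t$, then $g-1$ maps $V_s$ into $V_{s+2^i}$. As $V_q=0$ by (i), an array of level $k$ has a value acting trivially on all $V$, and Lemma \ref{faithful} applies.
\end{proof}

For an array $\cA$, let $\cL_s$ be the set of values of $\Psi$ on arrays obtained from $\cA$ by altering at most $s$ columns. We start with an array of level $0$ having $m-1$ constant columns and non-trivial value. If $\cL_{17}$ contains two elements that do not commute, we stack the corresponding arrays. This gives an array of the next level with non-trivial value, at the cost of at most $34$ constant columns. By Lemma \ref{column} this step cannot be carried out $k$ times. So we may fix an array $\cA$ with at least $96$ constant columns such that
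\[z=\Psi(\cA)\ne1\quad\hbox{and the elements of $\cL_{17}$ commute.}\]
In the rest of this section subgroups are generated abstractly.

\begin{lem}\label{square}
Let $V\in\cV$, $v\in V$ and $x\in\cL_s$. Then $v\hat x$ is represented by an element of $\langle\cL_{s+1}\rangle$. Consequently $\widehat{xy}=\hat x+\hat y$ and $\hat x\hat y=0$ for all $x,y\in\langle\cL_{16}\rangle$.
\end{lem}

\begin{proof}
Write $V=N/N_1$ and regard $v$ as an element of $N$. Take an array with value $x$, and let $x_j\in\cL_{s+1}$ be the value obtained on conjugating only its $j$th column by $v$. Conjugating all columns gives the value $x^v$. The entries are being multiplied by elements of $N$, and $N/N_1$ is abelian, so
\[\textstyle x^{-1}x^v\equiv\prod_jx^{-1}x_j \pmod{N_1}.\]
The left side represents $-v\hat x$, which proves the first assertion. If $x,y\in\cL_{16}$, then $y$ centralizes $\langle\cL_{17}\rangle$, and so $\hat x\hat y=0$. The remaining assertions follow from this.
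\end{proof}

Put $H=\langle\cL_1\rangle$ and $M=\{\hat h\mid h\in H\}$. Then $M$ is a subspace of $\mathcal R$ with $M^2=0$.

\begin{lem}\label{repeat}
If $l\leq6$ and every element in the list $g_1,\dots,g_l$ of elements of $G$ occurs at least twice, then $M^{g_1}\cdots M^{g_l}=0$.
\end{lem}

\begin{proof}
It suffices to show that $\hat x_1\cdots\hat x_l=0$ when $x_i=\Psi(\cA_i)^{g_i}$ and $\cA_i$ differs from $\cA$ in at most one column. Choose disjoint sets $C_1,\dots,C_l$, each consisting of $15$ constant columns of $\cA$ that are altered in no $\cA_i$. For each $i$ choose $i'\ne i$ with $g_{i'}=g_i$. There are at most four positions strictly between $i$ and $i'$. To the non-empty sets $J$ of these positions assign distinct columns from $C_i$.

For $\bt\in W^l$ let $h_J$ be the product of the $t_s$ with $s\in J$, in increasing order. In the conjugate array $\cA_i^{g_i}$ the column assigned to $J$ has a constant entry $d$. For each $J$, replace this entry by $dh_J$ if $i'<i$ and by $h_Jd$ if $i'>i$. Let $Z_i(\bt)$ be the value of $\Psi$ on the resulting matrix. Then $Z_i(\bt)\in\cL_{16}^{g_i}$ and $Z_i(1,\dots,1)=x_i$. Since $w$ is a commutator of weight at least $2$,
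\[\bt\equiv\bt'\bmod\gamma_n(G)\quad\hbox{implies}\quad Z_i(\bt)\equiv Z_i(\bt')\bmod\gamma_{n+1}(G). \eqno(3)\]
Let $K_1,\dots,K_l$ be the smallest subgroups of $W$ such that, with $K=K_1\times\dots\times K_l$, we have $Z_i(K)\subseteq K_i$ for all $i$. By minimality $Z_i(K)$ generates $K_i$. So $x_i\in K_i\leq\langle\cL_{16}\rangle^{g_i}$, and the map $P(\bt)=\hat t_1\cdots\hat t_l$ on $K$ is additive in each argument.

We claim that $P(\bt)$ becomes zero when $t_i$ is replaced by $y=Z_i(\bt)$. Suppose that $i'<i$. After expanding the factors between positions $i'$ and $i$, we need only show that $\hat t_{i'}h_J\hat y=0$ for each $J$. For $J=\emptyset$ this is Lemma \ref{square}. Otherwise let $d$ be as above. The columns in $C_i$ are not altered in the definition of $Z_{i'}$, so $d$ commutes with $t_{i'}$; and $dh_J$ commutes with $y$. Thus
\[\hat t_{i'}h_J\hat y=d^{-1}\hat t_{i'}(dh_J)\hat y=d^{-1}\hat t_{i'}\hat y\,(dh_J)=0.\]
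The case $i'>i$ is symmetric.

Fix $V\in\cV$. For a non-empty set $S$ of positions, call a map $Q\colon\prod_{i\in S}K_i\to\operatorname{End}V$ {\em admissible} if it is additive in each argument, vanishes when an argument centralizes $V$, and, for all $\bt\in K$ and $i\in S$, vanishes at the point obtained from $(t_s)_{s\in S}$ on replacing $t_i$ by $Z_i(\bt)$. The map induced by $P$ is admissible. We finish the proof by showing, by induction on $|S|$, that admissible maps are zero. For $|S|=1$ this holds because $Z_i(K)$ generates $K_i$.

Let $|S|>1$ and suppose that $Q\ne0$. Since $\gamma_n(G)$ centralizes $V$ for large $n$, we can choose $n$ maximal such that $Q$ has a non-zero value with some argument in $\gamma_n(G)$. Let this argument be $v$, in position $r$. Fixing it gives a non-zero map $Q'$ for $S\setminus\{r\}$. Let $i\in S\setminus\{r\}$ and $\bt\in K$, and display only the arguments of $Q$ in positions $r,i$ and the argument of $Z_i$ in position $r$. By (3) and the maximality of $n$,
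\[0=Q(t_rv,Z_i(t_rv))=Q(t_rv,Z_i(t_r))=Q(t_r,Z_i(t_r))+Q(v,Z_i(t_r)).\]
The first term on the right is zero, and hence so is the second. Thus $Q'$ is admissible, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $t$ be an element of a conjugate of $H$, and put $T=\hat t$. First we show that
\[A_1TA_2\,S\,A_3TA_4=0\quad\hbox{for all }A_i\in M,\ S\in M^g,\ g\in G. \eqno(4)\]
Write $S=\hat s$. Lemma \ref{repeat} gives $A_1^sTA_2^sA_3TA_4=0$. Since $A_i^s=(1-S)A_i(1+S)$ and $A_2A_3=0$, this means that
\[A_1(T+ST-TS-STS)A_2SA_3TA_4=0.\]
Also $SA_2SA_3=0$ and $STA_2SA_3T=0$ by Lemma \ref{repeat}, and (4) follows.

Now let $a,b\in H$, and put $A=\hat a$, $B=\hat b$ and $X=B^t=B+BT-TB-TBT$. From $M^2=0$ and Lemma \ref{repeat} we obtain
\[AX=-ATB,\qquad XA=BTA,\qquad AXA=XAX=A^2=X^2=0.\]
Hence the commutator $u=[a,b^t]=(1-A)(1-X)(1+A)(1+X)$ satisfies
\[\hat u=AX-XA=-(ATB+BTA),\qquad \hat u=X-X^a.\]
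The second expression shows that all conjugates of $\hat u$ lie in $\sum_gM^g$. The first, with (4), then gives $\hat u^2=0$ and $\hat u\,\hat u^g\,\hat u=0$. By Lemma \ref{sandwich} we have $u=1$. Thus $H$ commutes with $H^t$.

Finally let $v\in V\in\cV$. By Lemma \ref{square}, $v\hat z$ is represented by some $h\in H$. So $v\hat z\hat t\hat z$ is represented by $[h^{-1}h^t,z]=1$. Therefore $\hat z\hat t\hat z=0$, in particular whenever $t$ is a conjugate of $z$. Since $\hat z^2=0$, Lemma \ref{sandwich} gives $z=1$, a contradiction.
\end{proof}

\head{PROOF OF THEOREMS A AND B}

We begin with a version of Theorem C for rank.

\begin{prop}\label{rank}
For each $r$ there is an integer $k(r)$ with the following property. Let $m=2k(r)$, and let $G=W\langle\ba\rangle$ be a finitely generated pro-$p$ group, where $W\triangleleft G$ and $\ba\in G^m$. Suppose that for $\bb\in\ba W$ the subgroups $\langle\bb\rangle$ have bounded rank and the subgroups $\langle b_{2i-1},b_{2i}\rangle$ have rank at most $r$. Then $G$ has finite rank.
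\end{prop}

\begin{proof}
Choose a power $q>1$ of $p$ with $q\geq n(2,r)$, and take $k(r)\geq100\log_2q$. Let $D$ be the kernel of the action of $G$ on the members of $\cV(G,W)$. By Lemma \ref{loewy} for pairs, each $x\in a_jW$ satisfies $(x-1)^q=0$ on these modules, and so $x^q\in D$. By the same lemma for $m$-tuples, each $\bb\in\ba W$ acts through an algebra of bounded dimension, and so $\langle\bb\rangle D/D$ has bounded order. Theorem C shows that $D$ is open.

Put $U=D\cap W$. The definition of $D$ gives $[N,D]\leq\Phi(N)$ for every normal subgroup $N$ of $G$ contained in $W$. Now $D$ is finitely generated, and $D/U$ has finite rank and so is finitely presented. Hence $U/\Phi(U)[U,D]$ is finite, and $U$ is finitely generated. Moreover
\[\gamma_3(U)\leq[D_2(U),U]\leq\Phi(D_2(U))\leq D_4(U),\]
so that $\gamma_n(U)\leq D_{n+1}(U)$ for $n\geq3$. If also $p\nmid n$, then $D_n(U)=\gamma_n(U)D_{n+1}(U)=D_{n+1}(U)$. Thus $U$ has finite rank, and so has $G$.
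\end{proof}

We consider two kinds of conditions on an $m$-tuple $\bb$ in a pro-$p$ group $G$. Each defines a closed subset of $G^m$.

\smallskip
(R)\ \ $m=2k(r)$, each $\langle b_{2i-1},b_{2i}\rangle$ has rank at most $r$, and $\langle\bb\rangle$ has rank at most $s$.

(O)\ \ $m\geq200\log_2q$, each $b_j$ satisfies $b_j^q=1$, and $\langle\bb\rangle$ has order at most $s$.

\smallskip\noindent
Here $r,s$ are arbitrary integers and $q>1$ is a power of $p$.

\begin{prop}\label{test}
For each condition {\rm(R)} (respectively {\rm(O)}) there are an integer $e$ and finitely many $m$-tuples $\bw_1,\dots,\bw_t$ of words in $x_1,\dots,x_m,y_1,y_2$, all lying in the normal closure of $y_1,y_2$, with the following property. If values for the variables in a pro-$p$ group are such that the entrywise products $\bx\bw_1,\dots,\bx\bw_t$ all satisfy the condition, then $\langle y_1,y_2\rangle$ has rank (respectively order) at most $e$.
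\end{prop}

\begin{proof}
Let $F$ be the free pro-$p$ group on these variables and $Y$ the normal closure of $y_1,y_2$. List all $m$-tuples of words from the abstract normal closure as $\bw_1,\bw_2,\dots$; they are dense in $Y^m$. If the assertion fails, then for each $t$ there is a quotient $F/R_t$ of rank (respectively order) greater than $t$ in which $\bx\bw_1,\dots,\bx\bw_t$ satisfy the condition. Let $R$ be the limit of a subsequence. By Lemma \ref{limit}(a) and density, all tuples in $\bx Y$ satisfy the condition in $F/R$. So $F/R$ has finite rank by Proposition \ref{rank} (respectively is finite by Theorem C). This contradicts Lemma \ref{limit}(b).
\end{proof}

We note that if $X$ is a closed set of positive measure in $G^m$ and $\epsilon>0$, then $X$ fills a proportion greater than $1-\epsilon$ of some coset $\ba N$ with $N$ open and normal. This is because $\mu(X)$ is the infimum of the measures of the sets $\bigcup_{\ba\in X}\ba N$.

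\begin{cor}\label{measure}
Let $G$ be a pro-$p$ group in which a condition {\rm(R)} (respectively {\rm(O)}) holds on a set $X$ of positive measure. Then $G$ has an open normal subgroup whose $2$-generator subgroups have bounded rank (respectively order).
\end{cor}

\begin{proof}
Take $\bw_1,\dots,\bw_t$ from Proposition \ref{test}, and choose a coset $\ba N$ of which $X$ fills a proportion greater than $1-1/t$. Fix $y_1,y_2\in N$. Each substitution $\bx\mapsto\bx\bw_i$ defines an automorphism of $F$ fixing the last two generators, as we see modulo $\Phi(F)$. So it permutes the $m$-tuples in each finite quotient of $G$, and it preserves both $\mu$ and $\ba N$. Hence there is a tuple $\bx\in\ba N$ with $\bx\bw_i\in X$ for all $i$, and Proposition \ref{test} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that some condition (R) holds on a set of positive measure, and let $N$ be the subgroup given by Corollary \ref{measure}. The group $C_p\wr C_{p^n}$ has two generators and rank at least $p^n$, so for some $n$ it is not a section of $N$. Nor is it a section of any limit of $d$-generator subgroups of $N$. These subgroups and their limits have finite rank by Shalev's theorem \cite{S}. By Lemma \ref{limit}(b), the $d$-generator subgroups of $N$ have bounded rank for each $d$. Since $N$ is open, (i) follows from Schreier's bound.

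Now suppose that every condition (R) defines a null set. Fix $r$, and let $\epsilon_r$ be the probability that two random elements generate a subgroup whose rank is finite and greater than $r$. In a random $m$-tuple mark $\lfloor m/2\rfloor$ disjoint pairs. Outside a null set, if the tuple generates a subgroup of finite rank, then fewer than $k(r)$ of these pairs generate subgroups of rank at most $r$. So for large $m$,
\[\rho_m\leq2^m\epsilon_r^{\lfloor m/2\rfloor-k(r)},\]
and $\limsup\rho_m^{1/m}\leq2\epsilon_r^{1/2}$. As $\epsilon_r\to0$ when $r\to\infty$, we obtain (ii).
\end{proof}

For Theorem B we need a variant of \cite[Theorem C]{W22}, with a set of positive measure in place of a coset; the linearization is like that in \cite{WZ}. It rests on Zelmanov's theorem \cite[Theorem 1.1]{Z17}: a finitely generated Lie algebra is nilpotent if it satisfies a polynomial identity and all commutators in its generators are ad-nilpotent.

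\begin{lem}\label{dense}
Let $K$ be a finitely generated pro-$p$ group with a dense periodic abstract subgroup. If the solutions of $x^q=1$ have positive measure for some power $q>1$ of $p$, then $K$ is finite.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graded algebra of $\FF_p[[K]]$ with respect to the powers of the augmentation ideal, and let $L$ be the Lie subalgebra generated by its degree-one part. Each homogeneous element of $L$ of degree $n$ is the class $\bar u$ of $u-1$ for some $u\in D_n(K)$. We can take $u$ of finite order, and so these elements are nilpotent in $\Gamma$.

For some $k$, the solutions fill a proportion greater than $1-2^{-q}$ of a coset of $D_k(K)$. Let $u_i\in D_{n_i}(K)$ with $n_i\geq k$, for $1\leq i\leq q$. For $I\subseteq\{1,\dots,q\}$ let $u_I$ be the ordered product of the $u_i$ with $i\in I$. There is an element $x$ in the coset with $(xu_I-1)^q=0$ for all $I$. Expand these expressions in terms of $x-1$ and the $u_i-1$, and take their alternating sum. Only monomials involving all the $u_i-1$ survive, and in degree $\sum n_i$ we obtain
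\[\textstyle\sum_{\sigma\in S_q}\bar u_{\sigma(1)}\cdots\bar u_{\sigma(q)}=0.\]
In characteristic $p$ we have $\sum_iX^iYX^{q-1-i}=Y(\operatorname{ad}X)^{q-1}$, and linearizing shows that the displayed expression is a Lie polynomial. Substituting commutators of weight $k$ in disjoint sets of variables gives a non-trivial identity of $L$. By Zelmanov's theorem $L$ is nilpotent. So $L$ has a finite basis of nilpotent elements, $\Gamma$ is finite-dimensional, and $K$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix a power $q>1$ of $p$ and put $m=\lceil200\log_2q\rceil$. Let $X$ be the set of $m$-tuples of solutions of $x^q=1$ that generate periodic abstract subgroups. We claim that almost every tuple in $X$ generates a finite subgroup.

Let $Z$ be the set of tuples $\bb$ such that the solutions of $x^q=1$ in $\langle\bb\rangle$ form a null set for the Haar measure of $\langle\bb\rangle$. This is a Borel set, since the measure concerned is an infimum of locally constant functions of $\bb$. Let $\omega$ be in the Frattini subgroup of the free pro-$p$ group of rank $m$. Replacing $b_1$ by $b_1\omega(\bb)$ preserves both $\mu$ and $\langle\bb\rangle$, and so
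\[\mu\{\bb\in Z\mid b_1^q=1\}=\mu\{\bb\in Z\mid(b_1\omega(\bb))^q=1\}.\]
For fixed $\bb$ and random $\omega$, the element $b_1\omega(\bb)$ is uniformly distributed on an open coset in $\langle\bb\rangle$. Integrating over $\omega$, we find that the left side is zero. Thus $\mu(X\cap Z)=0$, and the claim follows from Lemma \ref{dense}.

If $\mu(X)>0$ for some $q$, then a condition (O) holds on a set of positive measure, and $G$ has finite exponent by Corollary \ref{measure}. Otherwise let $\epsilon_q$ be the measure of the set of elements of finite order greater than $q$. Outside a null set, an $n$-tuple generating a periodic subgroup has fewer than $m$ entries of order dividing $q$. So $\tau_n\leq2^n\epsilon_q^{n-m}$ for $n>m$, and $\limsup\tau_n^{1/n}\leq2\epsilon_q$. Since $\epsilon_q\to0$, the result follows.
\end{proof}

Because Proposition \ref{test} involves only finitely many words, it can also be applied to groups that are not compact.

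\begin{cor}
A completely metrizable topological group that is a locally finite $p$-group has a neighbourhood of the identity whose elements have bounded orders.
\end{cor}

\begin{proof}
By Baire's theorem, $x^q=1$ on a non-empty open set $U$, for some power $q>1$ of $p$. Take $m\geq200\log_2q$. The $m$-tuples generating subgroups of order at most $s$ form a closed set, so by Baire's theorem again a condition (O) holds on a neighbourhood of some $\bx\in U^m$. If $y_1=y_2=y$ is close enough to $1$, then all the tuples $\bx\bw_i$ of Proposition \ref{test} lie in this neighbourhood. Since $\langle\bx,y\rangle$ is a finite $p$-group, $y$ has order at most $e$.
\end{proof}

\end{document}
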